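\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
{\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}}

\begin{document}
\title{Band sums of the Hopf link and non-characterizing slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alexander polynomial, band sum, characterizing slope, Dehn surgery}

\begin{abstract}
We give a short proof of the theorem of Abe and Tagami that eighteen specified knots with at most eight crossings have infinitely many non-characterizing slopes. It rests on one formula, which gives the Alexander polynomials of all band sums of the Hopf link along a fixed arc. The formula replaces both the criterion of Baker and Motegi and the eighteen link polynomial calculations in the original proof.
\end{abstract}
\maketitle

\section{Introduction}
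Different knots in $\mathbf{S}^3$ can have the same Dehn surgery. Write $M_K(r)$ for the result of $r$-surgery on a knot $K$. The slope $r$ is \emph{non-characterizing} for $K$ if there is an orientation-preserving homeomorphism $M_K(r)\to M_{J}(r)$ for some knot $J$ not isotopic to $K$, and \emph{characterizing} otherwise. All rational slopes are characterizing for the unknot \cite{KMOS}, and every knot has infinitely many characterizing slopes \cite{Lackenby}.

In the other direction, Baker and Motegi \cite{BM} found knots, among them $8_6$, with infinitely many non-characterizing slopes. They asked for an example with fewer than eight crossings. Abe and Tagami answered with the following list.

\begin{thm}[{\cite[Theorem~1.4]{AT}}]\label{thm:list}
Each of the knots
\begin{gather*}
6_2,\ 6_3,\ 7_6,\ 7_7,\ 8_1,\ 8_3,\ 8_4,\ 8_6,\ 8_7,\ 8_9,\\
8_{10},\ 8_{11},\ 8_{12},\ 8_{13},\ 8_{14},\ 8_{17},\ 8_{20},\ 8_{21}
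\end{gather*}
has infinitely many non-characterizing slopes.
\end{thm}

Their proof presents each knot $K$ as a band sum of the Hopf link. The Osoinach--Teragaito homeomorphism then yields an unknot $\beta_K$ such that $(0,0)$-surgery on $K\cup\beta_K$ is $\mathbf{S}^3$. They compute the Conway polynomials of these eighteen links to see that $\beta_K$ is not a meridian of $K$, and conclude by \cite[Theorem~1.3]{BM}. That theorem depends on the twisting theorem of Kouno, Motegi and Shibuya \cite{KMS} and on Gabai's Property~R theorem \cite{Gabai}. Varvarezos \cite{Varvarezos} later took the same route for some connected sums of torus knots.

We deduce Theorem~\ref{thm:list} from the following criterion.

\begin{thm}\label{thm:criterion}
Let $K$ and $K'$ be knots obtained from the Hopf link by surgery along two bands with the same core. Thus the bands differ by some number of half twists, and $K'=K$ is allowed. If the symmetrized Alexander polynomial of $K'$ has degree at least $2$, then all but finitely many integers are non-characterizing slopes for $K$.
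\end{thm}

The proof consists of one isotopy and one calculation in a free module of rank two. It uses none of the results above. Beyond basic topology, it needs only Nielsen's classical description of the automorphisms of a free group of rank two. Applying the criterion requires no polynomial to be computed: for sixteen of the knots we take $K'=K$, and for the other two $K'$ is a connected sum of two torus knots.

Several ingredients are known. Band sums of the Hopf link were used to produce knots with a common surgery in \cite{AJOT,AJLO}, and the construction is a case of the duality of \cite{GM,BM,MP}. Lemma~\ref{lem:surgery} is a version of it, reproved so as to show that the core of the band does not change. Growth of the Alexander polynomial distinguishes the resulting knots for particular families in \cite{AJLO,BM}, and for $6_3$ in \cite[Section~3]{AT}. The new step is Theorem~\ref{thm:formula}, which controls this growth for an arbitrary band.

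Section~\ref{sec:band} constructs the knots with a common surgery, and Section~\ref{sec:alex} computes their Alexander polynomials. Theorems~\ref{thm:criterion} and \ref{thm:list} are proved in Sections~\ref{sec:criterion} and \ref{sec:list}.

\subsection{Notations}
\begin{itemize}
\item $\nu(\cdot)$ is a tubular neighborhood, and $\cong$ between $3$-manifolds is an orientation-preserving homeomorphism.
\item The Alexander polynomial is normalized by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$. Its degree is the largest exponent of $t$ in it.
\item $z^2$ stands for $t-2+t^{-1}$.
\end{itemize}

\section{Band sums along an arc}\label{sec:band}
In this section we attach a family of knots to an arc in a thickened torus. We then show that each integral surgery on a member of the family can also be obtained from a member with a different filling of the torus.

\subsection{$\gamma$-knots}
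Let $W=T^2\times[1,2]$ and $T_i=T^2\times\{i\}$. We write the group $\Lambda=\pi_1(W)\cong\mathbf{Z}^2$ multiplicatively. Glue solid tori to $T_1$ and $T_2$ so that their meridians $s_1,s_2$ form a basis of $\Lambda$. The result is $\mathbf{S}^3$, and the cores form a Hopf link $H=H_1\cup H_2$. We call this a \emph{Hopf filling} of $W$.

Fix a properly embedded arc $\gamma\subset W$ from $T_1$ to $T_2$. It may be knotted.

\begin{defn}
A \emph{$\gamma$-knot} is a knot obtained from the cores of some Hopf filling by surgery along a band whose core is $\gamma$, extended radially into the solid tori. The band may have any number of half twists.
\end{defn}

For an oriented $\gamma$-knot $K$, let
\[
\chi_K\colon\mathbf{Z}[\Lambda]\to\mathbf{Z}[t^{\pm1}]
\]
be the ring homomorphism which sends the two meridians of the filling, oriented as meridians of $K$, to $t$.

\subsection{Surgery on a $\gamma$-knot}

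\begin{lem}\label{lem:surgery}
Let $K$ be a $\gamma$-knot in the Hopf filling with meridians $s_1,s_2$, where $H$ is oriented so that $\operatorname{lk}(H_1,H_2)=1$. For every integer $n$ there is a $\gamma$-knot $K_n$ with $M_{K_n}(n)\cong M_K(n)$. Its Hopf filling has meridians $s_1^ms_2$ and $s_1$, where $m-n$ is independent of $n$.
\end{lem}

\begin{proof}
Push $K$ off $\nu(H_2)$, so that it becomes the band sum of $H_1$ with a preferred longitude of $H_2$. Let $Y$ be the result of $0$-surgery on $H_2$, and let $H_2^*$ be the core of the new solid torus. The longitude of $H_2$ is a meridian of $H_2^*$. So in $Y$ the knot $K$ is $H_1$ with a finger that runs along $\gamma$ and clasps $H_2^*$.

Slide this clasp to the other end of $\gamma$. This isotopy of $Y$ takes $K$ to $H_1$. It takes $H_2^*$ to a knot $J$, which is a band sum along $\gamma$ of $H_2^*$ with a meridian of $H_1$. It takes the framing $n$ of $K$ to a framing $m$ of $H_1$, with $m-n$ constant.

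Now perform $m$-surgery on $H_1\subset Y$, with new core $H_1^*$, and let $K_n$ be the image of $J$. The manifold obtained is the filling of $W$ with meridians $s_1^ms_2$ and $s_1$, which is a Hopf filling. The meridian of $H_1$ is parallel to $H_1^*$, so $K_n$ is a $\gamma$-knot.

By construction, the exterior of $K_n$ is the result of $n$-surgery on $K$ in the exterior of $H_2$. Let $(\mu,\lambda)$ be the meridian and preferred longitude of $H_2$, and orient $K$ so that $\operatorname{lk}(K,H_2)=1$. Filling the exterior of $K_n$ along $\mu$ gives $M_K(n)$. We find the slope of $\mu$ as in \cite{BM}. In the first homology of this exterior we have $\lambda=\mu_K$ and $n\mu_K+\mu=0$, where $\mu_K$ is the meridian of $K$. Hence $\mu+n\lambda$ is null-homologous. The pair $(\lambda,-\mu-n\lambda)$ is oriented like $(\mu,\lambda)$, so it is a meridian and preferred longitude of $K_n$. Since $-\mu=n\lambda+(-\mu-n\lambda)$, the slope is $n$.
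\end{proof}

\section{The Alexander polynomial of a $\gamma$-knot}\label{sec:alex}
This section proves the following formula.

\begin{thm}\label{thm:formula}
There is an element $g\in\mathbf{Z}[\Lambda]$, depending only on $\gamma$, such that every oriented $\gamma$-knot $K$ satisfies
\[
\Delta_K(t)=1+z^2\bigl(k\pm\chi_K(g)\bigr)
\]
for some integer $k$ and some sign, which may depend on $K$.
\end{thm}

Let $X$ be the exterior of $\gamma$ in $W$. Let $\delta\subset\partial X$ be an oriented meridian of $\gamma$, with a base point $*\in\delta$. The curve $\delta$ divides $\partial X$ into once-punctured tori $\Sigma_1$ and $\Sigma_2$, where $\Sigma_i$ meets $T_i$. The groups $F_i=\pi_1(\Sigma_i,*)$ are free of rank two. We write $\bar w\in\Lambda$ for the class of a loop $w$ in $X$. This identifies $H_1(\Sigma_1)$, $H_1(\Sigma_2)$ and $H_1(X)$ with $\Lambda$.

\begin{defn}
An isomorphism $h\colon F_1\to F_2$ is \emph{admissible} if $h(\delta)=\delta$ and $\overline{h(w)}=\bar w$ for all $w\in F_1$.
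\end{defn}

\subsection{The exterior of a $\gamma$-knot}

\begin{lem}\label{lem:exterior}
Let $K$ be a $\gamma$-knot. After possibly exchanging the indices $1$ and $2$, there are a basis $\mu,\lambda$ of $F_1$, an admissible isomorphism $h$ and an orientation of $K$ such that
\begin{itemize}
\item $\delta=\mu\lambda\mu^{-1}\lambda^{-1}$, $\chi_K(\bar\mu)=t$ and $\chi_K(\bar\lambda)=t^{-1}$, and
\item the exterior of $K$ is $X$ with a $2$-handle attached along $\mu\,h(\lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
The handlebody complementary to $X$ in $\mathbf{S}^3$ is a regular neighborhood of the union of $H$ and the band. It contains a disk $E$ which crosses the band along its core and cuts the handlebody into $\nu(K)$. So the exterior of $K$ is $X$ with a $2$-handle attached along $\partial E$.

The curve $\partial E$ is a band sum along $\gamma$ of meridians of $H_1$ and $H_2$. It meets $\delta$ in two points, and we may assume that one is $*$. Let $\mu_i\in F_i$ be the loop which follows $\delta$ from $*$ to the other point and returns along $\partial E\cap\Sigma_i$. Then $\mu_i$ is a meridian of $H_i$, and $\partial E$ is freely homotopic to $\mu_1\mu_2^{-1}$. We orient $K$ so that $\chi_K(\bar\mu_1)=\chi_K(\bar\mu_2)=t$.

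Cutting $\Sigma_i$ along $\partial E\cap\Sigma_i$ gives an annulus with boundary loops $\mu_i$ and $\mu_i^{-1}\delta$. An arc across it, joining the two copies of $*$, gives a loop $\lambda_i$ such that $\mu_i,\lambda_i$ is a basis of $F_i$ and
\[
\delta=\mu_i\lambda_i\mu_i^{-1}\lambda_i^{-1}\qquad(i=1,2).
\]
If we orient both $\Sigma_i$ so that their boundary is $\delta$, the induced orientations of $T_1$ and $T_2$ agree under projection to $T^2$. Hence $(\bar\mu_1,\bar\lambda_1)$ and $(\bar\mu_2,\bar\lambda_2)$ are equally oriented bases of $\Lambda$. The pair $(\bar\mu_1,\bar\mu_2)$ is also a basis, and we are free to multiply $\lambda_i$ on the right by a power of $\mu_i$. So we can arrange that $\bar\lambda_1=\bar\mu_2^{-\varepsilon}$ and $\bar\lambda_2=\bar\mu_1^{\varepsilon}$ with $\varepsilon=\pm1$. Exchanging the indices if necessary, we have $\varepsilon=1$. Then
\[
h(\mu_1)=\mu_2\lambda_2\mu_2^{-1},\qquad h(\lambda_1)=\mu_2^{-1}
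\]
defines an admissible isomorphism. Take $\mu=\mu_1$ and $\lambda=\lambda_1$.
\end{proof}

\subsection{The polynomial of an arc}
Put $R=\mathbf{Z}[\Lambda]$. Let $N=H_1(X,*;R)$, the first homology of the preimage of $(X,*)$ in the universal cover of $W$. A loop $w$ at $*$ lifts to a class $[w]\in N$. We have
\begin{equation}\label{eq:product}
[vw]=[v]+\bar v\,[w],
\end{equation}
and the boundary map $\partial\colon N\to R$ sends $[w]$ to $\bar w-1$. Excision and homotopy invariance give
\[
H_*(X,\Sigma_i;R)=H_*(W,T_i\cup\nu(\gamma);R)=H_*(W,T_i;R)=0.
\]
Thus $N=H_1(\Sigma_i,*;R)$. In particular, if $x,y$ is a basis of $F_1$ or of $F_2$, then $[x],[y]$ is an $R$-basis of $N$. This is the usual argument behind the Gassner and Magnus representations of string links and homology cylinders; see \cite{KLW,Sakasai}.

\begin{lem}\label{lem:g}
For each admissible isomorphism $h$ there is a unique $g_h\in R$ such that
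\begin{equation}\label{eq:g}
[h(w)]=[w]+g_h(\bar w-1)[\delta]\qquad\text{for all }w\in F_1.
\end{equation}
Up to adding an integer, $g_h$ does not depend on $h$.
\end{lem}

\begin{proof}
Choose a basis $x,y$ of $F_1$ with $\delta=xyx^{-1}y^{-1}$. By \eqref{eq:product},
\begin{equation}\label{eq:delta}
[\delta]=(1-\bar y)[x]+(\bar x-1)[y].
\end{equation}
The elements $\bar x-1$ and $\bar y-1$ are coprime in the unique factorization domain $R$. Hence $\ker\partial$ is freely generated by $[\delta]$, and we can write $[h(w)]-[w]=f(w)[\delta]$ with $f(w)\in R$. Here $f(vw)=f(v)+\bar vf(w)$, so
\[
0=f(\delta)=(1-\bar y)f(x)+(\bar x-1)f(y).
\]
By coprimality again, $f(x)=g_h(\bar x-1)$ and $f(y)=g_h(\bar y-1)$ for a unique $g_h\in R$. The product rule for $f$ extends this to all $w$.

Nielsen's theorem says that an automorphism of a free group of rank two which acts trivially on the abelianization is inner \cite[Chapter~I, Proposition~4.5]{LS}. So any other admissible isomorphism $h'$ is $h$ followed by a conjugation. The conjugating element commutes with $\delta$, which is not a proper power, so it equals $\delta^k$ for an integer $k$. Since $[\delta^kv\delta^{-k}]=[v]-k(\bar v-1)[\delta]$, we get $g_{h'}=g_h-k$.
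\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Fix an admissible isomorphism $h_0$, which exists by Lemma~\ref{lem:exterior}, and put $g=g_{h_0}$. Exchanging the indices replaces $h_0$ by $h_0^{-1}$, and hence $g$ by $-g$, by \eqref{eq:g}. Reversing the orientation of $K$ replaces $t$ by $t^{-1}$. So we may take $\mu$, $\lambda$, $h$ and the orientation of $K$ from Lemma~\ref{lem:exterior}. By Lemma~\ref{lem:g} it suffices to show that $\Delta_K$ equals $P=1-z^2\chi_K(g_h)$.

Change coefficients to $\mathbf{Z}[t^{\pm1}]$ by $\chi_K$. Then $H_1(X,*;\mathbf{Z}[t^{\pm1}])$ is free on $[\lambda]$ and $u=[\mu]+t[\lambda]$. Equation \eqref{eq:delta} becomes $[\delta]=(1-t^{-1})u$. By \eqref{eq:g}, the $2$-handle kills
\[
[\mu\,h(\lambda)]=u+t\,\chi_K(g_h)(t^{-1}-1)[\delta]=P\,u.
\]
The quotient is the first homology of the infinite cyclic cover of the exterior of $K$, relative to the lifts of $*$. This is the direct sum of the Alexander module and a free module of rank one. So the Alexander module is $\mathbf{Z}[t^{\pm1}]/(P)$, and $P=\pm t^j\Delta_K$ for some $j$. Both $P$ and $\Delta_K$ have value $1$ and derivative $0$ at $t=1$. Therefore $P=\Delta_K$.
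\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}
We apply the formula first to $K'$ and then to the knots of Lemma~\ref{lem:surgery}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Identify the exterior of the Hopf link with $W$, and let $\gamma$ be the common core of the bands. Then $K$ and $K'$ are $\gamma$-knots. Let $s_1,s_2$ be as in Lemma~\ref{lem:surgery}, and regard the element $g$ of Theorem~\ref{thm:formula} as a Laurent polynomial $g(s_1,s_2)$. It is not constant, because $\deg\Delta_{K'}\ge2$. Renumbering the components of the Hopf link if necessary, we may assume that it contains a monomial $s_1^ps_2^q$ with $q\neq0$.

Let $K_n$ be the knot of Lemma~\ref{lem:surgery}, oriented so that $\chi_{K_n}(s_1)=t$. Since $\chi_{K_n}(s_1^ms_2)=t^{\pm1}$, we have $\chi_{K_n}(s_2)=t^j$ with $j=-m\pm1$. Thus $|j|\to\infty$ as $|n|\to\infty$, and
\[
(\Delta_{K_n}-1)/z^2=k_n\pm g(t,t^j)\qquad\text{with }k_n\in\mathbf{Z}.
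\]
For large $|j|$, distinct monomials of $g$ give distinct powers of $t$, and $p+jq\ne0$. The right-hand side then contains $t^{p+jq}$ with non-zero coefficient. Hence $\deg\Delta_{K_n}\to\infty$ as $|n|\to\infty$. So for all but finitely many $n$ the knot $K_n$ is not isotopic to $K$, while $M_{K_n}(n)\cong M_K(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:list}}\label{sec:list}
It remains to exhibit the bands. Taking the mirror image of a knot negates its non-characterizing slopes, so we work up to mirror image. From the knot tables \cite{Rolfsen,KnotInfo} we use the standard descriptions in the last column of Table~\ref{table}, and two further facts about the knots of Theorem~\ref{thm:list}:
\begin{itemize}
\item the twelve knots not in Table~\ref{table} have unknotting number one;
\item except for $8_1$ and $8_3$, all have Alexander polynomial of degree $2$ or $3$.
\end{itemize}

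We describe diagrams by words. Let $a=\sigma_1$ and $b=\sigma_2$ be the generators of the $3$-strand braid group. Let $e$ be the tangle with a cup and a cap on the first two strands and a straight third strand. A word in these letters is closed up in the same way as a braid. For odd $r$, the closure of
\[
e\,b^{c_1}a^{-c_2}b^{c_3}\cdots b^{c_r}
\]
is the usual $4$-plat diagram of the two-bridge link with fraction
\[
[c_1,\dots,c_r]=c_1+1/[c_2,\dots,c_r].
\]
Inserting $a$, $a^{-1}$ or $e$ at a given place in a word is a band surgery. The three bands have the same core, namely the horizontal segment between the first two strands. Likewise, inserting $b^{\pm1}$ is a band surgery.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
knot & word & identification\\ \hline\hline
$8_1$ & $e\,b^3\,\underline{a}\,b^{-5}$ & $[3,-1,-5]=13/6=[2,6]$\\ \hline
$8_3$ & $e\,b^3\,\underline{a^{-1}}\,b^{-5}$ & $[3,1,-5]=17/4=[4,4]$\\ \hline
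$8_4$ & $e\,b^3\,\underline{a^{-1}}\,b^{-2}a^2b^{-1}$ & $[3,1,-2,-2,-1]=19/4=[4,1,3]$\\ \hline
$8_6$ & $e\,b^3\,\underline{a}\,b^{-2}a^2b^{-1}$ & $[3,-1,-2,-2,-1]=23/10=[2,3,3]$\\ \hline
$8_{10}$ & $a^2\,\underline{b^{-1}}\,bab^{-1}a^2b^{-2}$ & the braid $a^3b^{-1}a^2b^{-2}$\\ \hline
$8_{12}$ & $\underline{e}\,b^2a^{-1}ba^3b^{-2}$ & $[2,1,1,-3,-2]=29/12=[2,2,2,2]$\\ \hline
\end{tabular}
\medskip
\caption{Six band sums. The underlined letter is the band.}\label{table}
\end{table}

The next statement is due to Abe and Tagami \cite[Section~5]{AT}, and its unknotting number one case is \cite[Lemma~2.2]{AJOT}. We give a proof that needs no figures.

\begin{lem}\label{lem:bands}
Each knot in Theorem~\ref{thm:list} is obtained from the Hopf link by one band surgery.
\end{lem}

\begin{proof}
A crossing can be changed by taking the band sum of one strand with a small meridian of the other. An unknot together with a meridian is a Hopf link. This settles the knots of unknotting number one.

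For the other six knots, delete the underlined letter in Table~\ref{table}. We check that the closure of the remaining word is a Hopf link. For $8_1$ and $8_3$ the word is $eb^{-2}$, with fraction $-2$. For $8_4$ and $8_6$ it is $eba^2b^{-1}$, with fraction $[1,-2,-1]=2/3$. For $8_{12}$ it is a braid conjugate to $a^2b$. For $8_{10}$, the relation $aba=bab$ gives
\[
a^2(bab^{-1})a^2b^{-2}=aba^3b^{-2}=b^3ab^{-1},
\]
which is conjugate to $b^2a$. A two-bridge link with numerator $\pm2$ is a Hopf link, and so are the closures of $a^2b$ and $b^2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $K$ be a knot in the list. If $K$ is neither $8_1$ nor $8_3$, then $\deg\Delta_K\ge2$. By Lemma~\ref{lem:bands}, Theorem~\ref{thm:criterion} applies with $K'=K$.

If $K$ is $8_1$ or $8_3$, replace its underlined letter by $e$. This keeps the core of the band and gives the closure $K'$ of $eb^3eb^{-5}$. The knot $K'$ is the connected sum of the closures of $eb^3$ and $eb^{-5}$, which are the torus knots $T_{2,3}$ and $T_{2,-5}$. So $\deg\Delta_{K'}=1+2=3$, and Theorem~\ref{thm:criterion} applies again.
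\end{proof}

\begin{rem}
Theorem~\ref{thm:criterion} also applies to $T_{2,2k+1}\#T_{2,-2k-3}$ for every $k\ge1$, through the word $e\,b^{2k+1}\,\underline{e}\,b^{-2k-3}$. This recovers the main theorem of \cite{Varvarezos}.

It applies as well to every knot with unknotting number one and $\deg\Delta_K\ge2$. For such a knot, McCoy \cite{McCoy} showed that $+1$ or $-1$ is non-characterizing, and Piccirillo \cite{Piccirillo} constructed a knot with the same $0$-trace. We also recall a statement attributed to Piccirillo that knots of unknotting number one, other than twisted Whitehead doubles, have infinitely many non-characterizing slopes. We have no reference for it, and we claim no priority for this special case.
\end{rem}

\end{document}
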